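\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\kernel}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{DGA structures on resolutions of determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine, over every field, the generic determinantal rings whose
  minimal resolution has a DGA structure compatible with the grading by
  rows and columns. For the maximal minors of an $m\times n$ matrix with
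  $m\geq 2$ and $n\geq m+3$, there is one exactly when $(n-m)!$ is
  nonzero in the field; it is built from a contracting homotopy. In
  characteristic zero the classification holds for all graded products.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(x_{ij})$ be an $m\times n$ matrix of indeterminates over a field
$k$, let $S=k[X]$, and let $I_t$ be the ideal of $t\times t$ minors of $X$,
where $1\leq t\leq m\leq n$. Buchsbaum and Eisenbud~\cite{BE} asked whether
the minimal free resolution of a cyclic module is always a differential
graded algebra. This fails in general~\cite{Av}, and it fails for the
$4\times4$ Pfaffians of a generic $6\times 6$ alternating
matrix~\cite{Sr2}. For $S/I_t$ the answer is positive when $t=1$, when the
codimension is at most three~\cite{BE}, when $m=n=t+1$~\cite{KM,Ku}, and,
by a theorem of Srinivasan~\cite{Sr1}, when $t=m$ and $k$ has characteristic
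zero. This leaves the maximal minors in positive characteristic, and all the
other ideals of smaller minors. As far as we know both cases have remained
open; recent constructions such as \cite{BDSW,BCM,GMMP} are aimed at
monomial ideals.

In this paper we treat both. We show that the Eagon--Northcott complex is a
DGA over every ring in which $(n-m)!$ is invertible. We then show that for
$m\geq2$ and $n\geq m+3$ this condition is necessary for a product that
respects the grading by rows and columns, so that Srinivasan's theorem has no
multigraded version over $\ZZ$. Finally, we prove that for $2\leq t<m$ and
$n\geq t+2$ there is no multigraded product over any field, and no graded one
in characteristic zero; for $t=2$ there is none at all. Together these
results give the classification in Theorem~\ref{thm:classification}. We do
not decide whether products with less homogeneity than stated in
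Theorems~\ref{thm:two} and~\ref{thm:smaller} can exist.

The construction is modelled on Sk\"oldberg's work on stable and matroidal
ideals~\cite{Sk}. There a contracting homotopy of square zero is used to
normalise chain maps, and the algebra axioms follow because normalised maps
are unique. We apply a dual form of this argument to a single fibre of the
Eagon--Northcott complex, and spread the product out by a group action.
Uniqueness of normalised maps is also what starts the proof of necessity. At
the end we write out some products for the $2\times5$ matrix, the smallest
one for which the characteristic matters.

\section{Determinantal ideals and their resolutions}

\begin{Def}
  A \emph{DGA structure} on a complex of free modules, with the ground ring
  in degree $0$, is an associative bilinear product $\star$ with unit $1$
  which satisfies the Leibniz rule, is graded commutative, and has
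  $a\star a=0$ for $a$ of odd degree.
\end{Def}

We write $\mm$ for the ideal of the variables and $F$ for the minimal free
resolution of $S/I_t$. The ring $S$ is graded by $\ZZ^m\times\ZZ^n$, with
$\deg x_{ij}=(\epsilon_i,\epsilon_j)$, and so is $F$. We call a product on $F$
\emph{multigraded} if it respects this grading, and \emph{graded} if it
respects the total degree. The corresponding fine grading is the usual
requirement for monomial ideals; see~\cite{Ka}.

For an $m\times n$ matrix $X$ over any commutative ring $R$, put $V=R^n$ and
$U=R^m$, and let $\partial_a$ be the odd derivation of $\ext V$ with
$\partial_ae_j=x_{aj}$. The \emph{Eagon--Northcott complex} $E(X)$ has
\[
  E_0=R,\qquad
  E_{i+1}=\ext^{m+i}V\otimes D_i(U^*)\otimes\ext^mU^*
  \quad(0\leq i\leq n-m),
\]
where $D_i$ is the divided power. Omitting the last factor, a basis of
$E_{i+1}$ is given by the $e_T\,\xi^{(\alpha)}$ with $|T|=m+i$ and
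$|\alpha|=i$. The differential is $\partial_1\cdots\partial_m$ on $E_1$, and
\[
  d(z\,\xi^{(\alpha)})=\sum_{a:\,\alpha_a>0}\partial_a(z)\,
  \xi^{(\alpha-\epsilon_a)}
\]
in higher degrees. A pair $(g,h)\in\GL(V)\times\GL(U)$ induces an isomorphism
$E(X)\to E(hXg^{-1})$. In the generic case $e_T\,\xi^{(\alpha)}$ has degree
$\alpha_a+1$ in row $a$, degree $1$ in the columns of $T$, and degree $0$ in
the other columns.

We will use the following known facts.
\begin{enumerate}
\item[(F1)] For $t=m$ we have $F=E(X)$. The kernel of a generic $t\times n$
  matrix is generated by the vectors given by Cramer's rule, whose entries
  have degree $t$. See \cite[Appendix A2.6]{Ei}.
\item[(F2)] The ring $S/I_t$ is Cohen--Macaulay of codimension
  $(m-t+1)(n-t+1)$, and it is Gorenstein if $m=n$. If $t\geq2$ and $n=m+1$,
  its canonical module is, up to a shift, the ideal of $S/I_t$ generated by
  the $(t-1)$-minors of the first $t-1$ columns. See \cite[Section 7.3]{BH}.
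\item[(F3)] Let $t\geq2$, and suppose that $k$ has characteristic zero or
  that $m=t+1$. Then every minimal generator of $F_5$ has degree $t+4$ or
  $2t+3$. If $(m,n)=(t+1,t+2)$, then
  \[
    F_5=S(-2t-3)^{mn},\qquad F_6=S(-2t-4)^{\binom m2}.
  \]
  In characteristic zero this is read off from Lascoux's
  resolution~\cite{La}, \cite[Section 6.1]{We}. For $m=t+1$ the graded Betti
  numbers do not depend on the field~\cite{ABW}.
\end{enumerate}

The first lemma is due to Buchsbaum and Eisenbud~\cite{BE}, Kustin and
Miller~\cite{KM}, and Kustin~\cite{Ku}. We include a proof in order to keep
track of the grading.

\begin{Lem}\label{lem:short}
  If $F$ has length at most $3$, or if $F$ has length $4$ and $S/I_t$ is
  Gorenstein, then $F$ has a multigraded DGA structure.
\end{Lem}

\begin{proof}
  All maps below are chosen multigraded. By lifting we obtain an alternating
  product $F_1\times F_1\to F_2$ and a product $F_1\times F_2\to F_3$ that
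  satisfy the Leibniz rule, and we define $F_2\times F_1\to F_3$ by
  commutativity. As the last differential is injective, the Leibniz rule
  determines the remaining products, and each axiom in the top degree follows
  from the axioms in lower degrees. This settles length at most $3$.

  In length $4$ it remains to make $p(a,b,c)=a\star(b\star c)$ alternating on
  $F_1$, since this gives $(a\star b)\star c=p(c,a,b)=p(a,b,c)$. The map $dp$
  is alternating, so $p=q+dw$, where $q$ is alternating and
  $w\colon F_1\otimes\ext^2F_1\to F_4$. The pairing $F_1\times F_3\to F_4$ is
  perfect \cite[Theorem 1.5]{BE}, so $w(a,b,c)=a\star h(b,c)$ for some
  $h\colon\ext^2F_1\to F_3$. Replace $b\star c$ by $b\star c+dh(b,c)$, and
  $a\star y$ by $a\star y-h(a,dy)$ for $y\in F_2$. The Leibniz rule is
  preserved, and $p$ becomes
  \[
    q(a,b,c)+(da)\,h(b,c)-(db)\,h(a,c)+(dc)\,h(a,b),
  \]
  which is alternating.
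\end{proof}

\section{A contracting homotopy}

In this section we put a product on the Eagon--Northcott complex of one
matrix of full rank, and show that it is invariant under the stabiliser of
that matrix. In \cite{Sk}, following \cite[Theorem IX.6.2]{ML}, a chain map is
normalised by asking that it send a basis into the image of a contracting
homotopy. We will instead prescribe the map modulo that image.

\begin{Lem}\label{lem:unique}
  Let $K$ be a complex with a contracting homotopy $c$, so that $dc+cd=1$,
  and suppose that $c^2=0$. Let $\gamma\colon K\to N$ be a surjection of graded
  modules with kernel $\im c$. Then, for every complex $L$, each map of graded
  modules $\psi\colon L\to N$ equals $\gamma\Psi$ for exactly one chain map
  $\Psi\colon L\to K$.
\end{Lem}

\begin{proof}
  Since $\kernel c=\im c$, we can write $c=\bar c\gamma$ with $\bar c$
  injective. A chain map $\Psi$ satisfies $\Psi=dc\Psi+c\Psi d$, so the only
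  candidate is $\Psi=d\bar c\psi+\bar c\psi d$. This is a chain map. On $\im c$
  we have $c=0$ and $cd=1$, so $c\Psi=\bar c\psi$, that is, $\gamma\Psi=\psi$.
\end{proof}

Put $r=n-m$ and $Q=\ZZ[1/r!]$, and let $K=E(X_0)$ over $Q$, where
$X_0=(I_m\mid0)$. For $i\leq r$ we identify $D_i(U^*)$ with the polynomials of
degree $i$ in $\xi_1,\dots,\xi_m$. On $\ext V\otimes Q[\xi]$ we have the odd
operators $\partial_1,\dots,\partial_m$, the odd operators of left
multiplication by $e_{m+1},\dots,e_n$, and the even operators
$\xi_1,\dots,\xi_m$. They commute in the super sense.

In the free supercommutative $Q$-algebra on these symbols, let $\cA_j$ be
spanned by the monomials with $j$ factors $e_l$ and with $j$ factors in all
of the form $\partial_a$ or $\xi_a$. We call $j$ the \emph{weight}, and note
that $\cA_j=0$ for $j>r$. The parity of such a monomial is that of its degree
in $\xi$, so $\cA=\bigoplus_j\cA_j$ is graded commutative for the degree in
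$\xi$. With $\omega=e_m\wedge\dots\wedge e_1$, the map $a\mapsto a\omega$
takes the part of $\cA$ of degree $i$ isomorphically onto $K_{i+1}$. Thus
\[
  K=Q\cdot1\oplus\cA\omega .
\]

Let $\delta$ and $\kappa$ be the odd derivations of $\cA$ given by
$\delta(\xi_a)=\partial_a$ and $\kappa(\partial_a)=\xi_a$, and by zero on the
other symbols. We have $\kappa^2=0$, and $\delta\kappa+\kappa\delta$ is
multiplication by $j$ on $\cA_j$. The differential of $K$ is given by
$d\omega=1$ and by $d(a\omega)=\delta(a)\omega$ for $a$ of positive weight.
Hence
\[
  c(1)=\omega,\qquad c(\omega)=0,\qquad
  c(a\omega)=\tfrac1j\,\kappa(a)\omega\quad(a\in\cA_j,\ j\geq1)
\]
defines a contracting homotopy with $c^2=0$. It is a scaled de Rham
differential; such a homotopy is used in~\cite{MR} for powers of the maximal
ideal. The kernel $N$ of $\kappa$ is a subalgebra of $\cA$, equal to $Q$ in
weight $0$ and to $\kappa(\cA_j)$ in weight $j\geq1$. We define
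$\gamma\colon K\to N$ by
\[
  \gamma(1)=1,\qquad\gamma(\omega)=0,\qquad
  \gamma(a\omega)=(j-1)!\,\kappa(a)\quad(a\in\cA_j,\ j\geq1).
\]
This map preserves degrees, is surjective, and has kernel $\im c$.

\begin{Lem}\label{lem:fibre}
  There is a unique DGA structure on $K$ with
  $\gamma(y\star z)=\gamma(y)\gamma(z)$.
\end{Lem}

\begin{proof}
  By Lemma~\ref{lem:unique} there is a unique chain map $K\otimes K\to K$ with
  this property. The unit law, graded commutativity and associativity each
  assert that two chain maps into $K$ are equal. They hold after composing
  with $\gamma$, because they hold in $N$, and so they hold by
  Lemma~\ref{lem:unique}. Odd elements have square zero since $K$ is
  torsion-free.
\end{proof}

The factorials in the definition of $\gamma$ are there for the sake of the
next lemma.

\begin{Lem}\label{lem:invariant}
  The product on $K\otimes\CC$ is invariant under the stabiliser $H$ of $X_0$
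  in $\GL_n(\CC)\times\GL_m(\CC)$.
\end{Lem}

\begin{proof}
  The group $H$ is the semidirect product of $\GL_m\times\GL_r$ and a
  connected unipotent group. The first factor fixes
  $\omega\in\ext^mV\otimes\ext^mU^*$ and acts on $\cA$ by automorphisms that
  commute with $\kappa$. It therefore commutes with $\gamma$, and preserves
  the product by uniqueness.

  The Lie algebra of the unipotent group is spanned by the maps
  $e_b\mapsto e_l$ with $b\leq m<l$. Such a map acts on $K$ as the chain map
  $\Theta$ with $\Theta(1)=0$ and $\Theta(a\omega)=\theta a\omega$, where
  $\theta=e_l\partial_b\in\cA_1$. It suffices to show that $\Theta$ is a
  derivation. Let $w$ be the derivation of $\cA$ that multiplies $\cA_j$ by
  $j$. We claim that
  \begin{equation}\label{eq:theta}
    \gamma\Theta(y)=\kappa(\theta)\bigl(\delta\gamma(y)+\gamma d(y)\bigr)
    +\theta\,w\gamma(y)\qquad(y\in K).
  \end{equation}
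  For $y=1$ both sides vanish, and for $y=\omega$ both are $\kappa(\theta)$.
  For $y=a\omega$ with $a\in\cA_j$ and $j\geq1$, the left side is
  $j!\,\kappa(\theta)a+j!\,\theta\kappa(a)$, and the claim follows from
  \[
    j!\,a=(j-1)!\,(\delta\kappa+\kappa\delta)(a)
    =\delta\gamma(y)+\gamma d(y),\qquad
    j!\,\kappa(a)=w\gamma(y).
  \]
  Now $\gamma$ is multiplicative, $\delta$ and $d$ are odd derivations, and
  $\kappa(\theta)$ is odd, while $w$ and $\theta$ are even. So
  \eqref{eq:theta} gives
  \[
    \gamma\Theta(y\star z)=\gamma\Theta(y)\,\gamma(z)+\gamma(y)\,\gamma\Theta(z)
    =\gamma(\Theta y\star z+y\star\Theta z),
  \]
  and Lemma~\ref{lem:unique} allows us to cancel $\gamma$.
\end{proof}

\section{DGA structures on the Eagon--Northcott complex}

We first extend the product from $X_0$ to all matrices. The rest of the
section shows that the denominators cannot be avoided.

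\begin{Thm}\label{thm:existence}
  Let $X$ be an $m\times n$ matrix, $m\leq n$, over a commutative ring in
  which $(n-m)!$ is invertible. Then $E(X)$ has a DGA structure, which is
  multigraded when $X$ is generic.
\end{Thm}

\begin{proof}
  The case $m=n$ is trivial, so let $r\geq1$. The complex matrices of rank
  $m$ form the orbit of $X_0$ under $\GL_n\times\GL_m$. By
  Lemma~\ref{lem:invariant}, transporting the product on $K\otimes\CC$ along
  the group gives a well-defined DGA structure on $E(X)$ for each such $X$.
  Its structure constants are regular functions on the orbit. The complement
  of the orbit has codimension $r+1\geq2$, so they are polynomials in the
  $x_{ij}$, and by density they define a DGA structure over $\CC[X]$. It is
  equivariant, and equivariance under the diagonal matrices says that it is
  multigraded.

  Write $X=(Y\mid Z)$ with $Y$ square. Where $\det Y\neq0$ we have
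  \[
    X=X_0\begin{pmatrix}Y&Z\\0&I_r\end{pmatrix},
  \]
  and the last matrix is invertible over $\ZZ[X,1/\det Y]$. The structure
  constants therefore lie in $Q[X,1/\det Y]\cap\CC[X]$. This ring is $Q[X]$,
  since $\det Y$ is monic for a term order. The generic complex over $Q[X]$
  is thus a DGA, and the theorem follows by base change.
\end{proof}

Now let $m=2$, and suppose that $\star$ is a multigraded DGA structure on
$F=E(X)$ over $S$. We call the rows $x$ and $y$, and write $\xi,\eta$ for
$\xi_1,\xi_2$ and $\partial,\partial'$ for $\partial_1,\partial_2$. Since $F_i$
is generated in degree $i+1$ for $i\geq1$, the product of two basis elements
of positive degree has linear coefficients. By counting degrees in the first
row, we see that the basis elements involving $\xi$ span an ideal $J$ of the
algebra $F$. The map $z\eta^{(i-1)}\mapsto z$ identifies $(F/J)_i$ with
$\ext^{i+1}V$ for $i\geq1$. We write $\circ$ for the induced associative
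product. The coefficients of $e_T\circ e_{T'}$ are linear forms in the $x_j$.

\begin{Lem}\label{lem:form}
  Let $|T|\geq2$ and $|C|=2$. If $T$ meets $C$, then
  $e_T\circ e_C=e_T\,\partial e_C$. Otherwise there is a scalar
  $\lambda(T,C)\in k$ such that
  \[
    e_T\circ e_C=e_T\,\partial e_C-(-1)^{|T|}\lambda(T,C)\,\partial(e_Te_C).
  \]
\end{Lem}

\begin{proof}
  Define a chain map $\phi$ from $F$ to the Koszul complex
  $(\ext V,-\partial')$ by $\phi(1)=1$, $\phi(J)=0$ and
  $\phi(z\eta^{(i-1)})=\partial z$. It preserves the degree in the second row
  if we give each $e_j$ the degree of $y_j$. We claim that the chain map
  $\Delta(a\otimes b)=\phi(a\star b)-\phi(a)\phi(b)$ is zero. It is zero in
  degree $0$. If it is zero below degree $q\geq1$, then on a basis element of
  degree $q$ its value is a cycle in $\ext^qV$. A basis element of $F_i$ has
  degree at most $i$ in the second row, so the coefficients of this cycle do
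  not involve $y$. Such a cycle is zero, which proves the claim.

  Thus $\partial(e_T\circ e_C)=\partial e_T\,\partial e_C$, and
  $e_T\circ e_C-e_T\,\partial e_C$ is a boundary in the Koszul complex
  $(\ext V,\partial)$. By its multidegree it is a scalar multiple of
  $\partial(e_Te_C)$.
\end{proof}

Interchanging $x$ with $y$ and $\xi$ with $\eta$, and multiplying $F_i$ by
$-1$ for $i\geq1$, gives a semilinear automorphism of the complex $F$. It takes
$\star$ to another multigraded DGA structure, whose scalars we denote by
$\lambda'(T,C)$.

\begin{Lem}\label{lem:relations}
  Let $B=\{j,l\}$ and $C$ be disjoint two-element sets. Then
  \begin{equation}\label{eq:linear}
    \lambda(B,C)+\lambda(C,B)=1,\qquad \lambda(B,C)+\lambda'(B,C)=1.
  \end{equation}
  If $W\supseteq B\cup C$ and $|W|\geq5$, then
  \begin{equation}\label{eq:quadratic}
    \lambda(W\sm C,C)=
    \lambda\bigl(W\sm(C\cup l),C\bigr)\bigl(1-\lambda(W\sm B,B)\bigr),
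  \end{equation}
  and the same holds for $\lambda'$.
\end{Lem}

\begin{proof}
  The first equation in \eqref{eq:linear} is $e_B\circ e_C=-e_C\circ e_B$. For
  the second, Lemma~\ref{lem:form} applied to both structures gives
  \begin{equation}\label{eq:generators}
  \begin{split}
    e_B\star e_C={}&\bigl(e_B\partial e_C-\lambda(B,C)\partial(e_Be_C)\bigr)\eta\\
    &-\bigl(e_B\partial'e_C-\lambda'(B,C)\partial'(e_Be_C)\bigr)\xi .
  \end{split}
  \end{equation}
  The coefficient of $e_C$ in the differential of this element is
  $(\lambda(B,C)+\lambda'(B,C))\,de_B$, and by the Leibniz rule it is $de_B$.

  For \eqref{eq:quadratic}, put $T=W\sm(C\cup l)$, $z=e_T$, $b=e_je_l$ and
  $\epsilon=(-1)^{|T|}$. We compare the coefficients of $x_jx_l\,ze_C$ in the
  identity
  \[
    (z\circ b)\circ e_C=-(z\circ e_C)\circ b .
  \]
  As $j\in T$, we have $z\circ b=x_jze_l$, so the coefficient on the left is
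  $\lambda(W\sm C,C)$. On the right, a term of $z\circ e_C$ that contains
  $e_j$ contributes only multiples of $e_l$. The one remaining term is
  $-\epsilon\lambda(T,C)x_jz'$, where $ze_C=e_jz'$ and $z'=\pm e_{W\sm B}$. The
  part of $z'\circ b$ involving $x_l$ is
  \[
    -\bigl(1-\lambda(W\sm B,B)\bigr)x_l\,z'e_j
    =\epsilon\bigl(1-\lambda(W\sm B,B)\bigr)x_l\,ze_C ,
  \]
  and \eqref{eq:quadratic} follows.
\end{proof}

These equations turn out to have at most one solution.

\begin{Lem}\label{lem:rigid}
  If $n\geq5$, then $(n-2)!\neq0$ in $k$, and $\lambda(T,C)=1/|T|$ for all $T$
  and $C$.
\end{Lem}

\begin{proof}
  For a set $W$ and a two-element subset $B$, we abbreviate
  $g(B)=\lambda(W\sm B,B)$ and $g'(B)=\lambda'(W\sm B,B)$. First let
  $W=\{i\}\cup B\cup C$ have five elements. By Lemma~\ref{lem:relations}, for
  both $j\in B$ we have
  \begin{equation}\label{eq:five}
  \begin{split}
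    g(C)&=\lambda(\{i,j\},C)\,(1-g(B)),\\
    g'(C)&=\bigl(1-\lambda(\{i,j\},C)\bigr)(1-g'(B)).
  \end{split}
  \end{equation}
  Suppose that $g(B)=g'(B)=1$. Then $g(C)=g'(C)=0$, and \eqref{eq:five} with
  $B$ and $C$ interchanged says that $\lambda(\{i,j'\},B)$ is both $1$ and $0$
  for $j'\in C$. This is absurd. Hence one of the equations \eqref{eq:five}
  determines $\lambda(\{i,j\},C)$, which is therefore the same for both
  $j\in B$. It follows that $\lambda(A,C)$ takes the same value $h(C)$ for all
  two-element sets $A\subset W\sm C$.

  By \eqref{eq:linear}, $h(A)+h(C)=1$ when $A$ and $C$ are disjoint. Every
  pair in $W$ lies on a five-cycle of consecutively disjoint pairs, such as
  $12,34,15,23,45$. Going round it we get $2h(C)=1$. So $2\neq0$ in $k$, and the
  formula holds for $|T|=2$.

  Now assume that $q!\neq0$, that the formula holds for $|T|=q$, and that
  $2\leq q\leq n-3$. If $|W|=q+3$ and $B,C\subset W$ are disjoint pairs, then
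  \eqref{eq:quadratic} gives
  \[
    q\,g(C)=1-g(B),\qquad q\,g(B)=1-g(C).
  \]
  Since $q-1\neq0$ we get $g(B)=g(C)$, and then $(q+1)g(C)=1$. This completes
  the induction.
\end{proof}

\begin{Thm}\label{thm:two}
  Let $X$ be generic with $m\geq2$ and $n\geq m+3$. If $E(X)$ has a
  multigraded DGA structure, then $(n-m)!\neq0$ in $k$.
\end{Thm}

\begin{proof}
  For $m=2$ this is Lemma~\ref{lem:rigid}. For $m>2$, send $x_{mn}$ to $1$ and
  the other entries of the last row and the last column to $0$. This gives a
  DGA over $k[X']$, where $X'$ is the remaining $(m-1)\times(n-1)$ matrix. It
  is still graded by the other rows and columns, and also by the degree in row
  $m$ minus the degree in column $n$. The part of degree zero for the latter
  grading is a DG subalgebra. Its basis consists of $1$ and the
  $e_T\,\xi^{(\alpha)}$ with $n\in T$ and $\alpha_m=0$, so as a multigraded
  complex it is isomorphic to $E(X')$. We conclude by induction on $m$.
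\end{proof}

\section{Smaller minors}

In this section $t\geq2$. A \emph{homotopy for} $f\in I_t$ is an $S$-linear map
$\sigma\colon F\to F$ of homological degree one with $d\sigma+\sigma d=f$. Any
two differ by a map of the form $dh-hd$, so they agree modulo $\mm$. In a DGA,
multiplication by an element $e\in F_1$ with $de=f$ is a homotopy of square
zero. Testing a resolution against single elements in this way goes back to
\cite{BE,Av}. We will find an $f$ whose homotopies have too large a rank to
square to zero.

\begin{Lem}\label{lem:onto}
  Let $(m,n)=(t+1,t+2)$. There is a form $f\in I_t$ of degree $t$ such that
  every homotopy for $f$ induces a surjection $F_4/\mm F_4\to F_5/\mm F_5$.
\end{Lem}

\begin{proof}
  The element $f$ below is defined over $\ZZ$, so we may assume that $k$ is
  infinite. Let $U=k^m$ have basis $u_1,\dots,u_m$, let $V=k^n$, and let
  $x_j\in U\otimes S$ denote column $j$ of $X$. Square brackets stand for the
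  determinant of $m$ vectors.

  By (F2) the dual $P$ of $F$, with $P_i=F_{6-i}^*$, is the minimal resolution
  of the ideal of $S/I_t$ generated by the $[x_1,\dots,x_{t-1},u,u']$ with
  $u,u'\in U$. These generators are indexed by $\ext^2U$, and they satisfy the
  $mn$ independent linear relations $x_j\wedge u_i$. By (F3) there are no
  other minimal relations. Hence
  \[
    P_0=\ext^2U\otimes S,\qquad P_1=V\otimes U\otimes S,\qquad
    d(e_j\otimes u)=x_j\wedge u .
  \]
  We must show that one homotopy for $f$ on $P$ is injective from
  $P_1/\mm P_1$ to $P_2/\mm P_2$.

  For $J=\{j_1<\dots<j_t\}$ and $u_0\in U$, put
  $(w_1,\dots,w_m)=(x_{j_1},\dots,x_{j_t},u_0)$. Attach to $e_J\otimes u_0$
  the form $f=[w_1,\dots,w_m]$ and the map $\sigma_0\colon P_0\to P_1$ given by
  \[
    \sigma_0(u\wedge u')=\sum_{a<b}
    [w_1,\dots,u,\dots,u',\dots,w_m]\;e_{j_a}\otimes w_b ,
  \]
  where $u$ and $u'$ replace $w_a$ and $w_b$. Cramer's rule gives
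  $d\sigma_0=f$. By linearity, each $\Phi\in\ext^tV\otimes U$ gives a form $f$
  and a map $\sigma_0$, which we extend to a homotopy $\sigma$. Suppose that
  $v\in V\otimes U$ satisfies $\sigma(v)\in\mm P_2$. Then
  \[
    z=fv-\sigma_0(dv)=d\sigma(v)
  \]
  has coefficients of degree $t$, and is an $S$-linear combination of
  homogeneous cycles whose coefficients have degree less than $t$.

  Fix $0\neq\ell\in U^*$ and work modulo $\ell(x_1),\dots,\ell(x_n)$, so that
  $X$ becomes a generic $t\times n$ matrix with columns in $\kernel\ell$. We
  have $[x_{j_1},\dots,x_{j_t},u]=p_J\,\ell(u)$, where the $p_J$ are its
  maximal minors in a suitable basis. For a cycle $y=\sum e_j\otimes y_j$ of
  $P_1$, contracting $\sum x_j\wedge y_j=0$ with $\ell$ shows that
  $\ell(y)=\sum\ell(y_j)e_j$ is in the kernel of this matrix. By (F1),
  $\ell(y)=0$ if the coefficients of $y$ have degree less than $t$. Therefore
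  $\ell(z)=0$.

  On the other hand, for $\Phi=e_J\otimes u_0$ and $v=e_l\otimes u'$, only the
  terms of $\sigma_0(x_l\wedge u')$ with $b=m$ survive $\ell$, and
  \[
    \ell(z)=\ell(u_0)\ell(u')
    \Bigl(p_Je_l-\sum_a p_{j_1,\dots,j_{a-1},l,j_{a+1},\dots,j_t}\,e_{j_a}\Bigr)
    =\chi\bigl(\ell(v)\wedge\ell(\Phi)\bigr).
  \]
  Here $\chi$ is the $k$-linear map sending an element of $\ext^{t+1}V$ to its
  Cramer vector. By bilinearity the outer equality holds for all $\Phi$ and
  $v$. The map $\chi$ is injective, since distinct basis elements go to nonzero
  vectors of distinct column degrees. Letting $\ell$ vary, we conclude that
  $v\Phi=0$ in $\ext^{t+1}V\otimes\Sym^2U$.

  Now take $\Phi=\sum_{j=1}^{m}e_{[n]\sm\{j,j+1\}}\otimes u_j$, and write
  $v=\sum e_j\otimes v_j$. The coefficient of $e_{[n]\sm i}$ in $v\Phi$ gives
  \[
    v_{i+1}u_i=\pm\,v_{i-1}u_{i-1}\qquad(1\leq i\leq n),
  \]
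  where terms with an index out of range are zero. The case $i=1$ gives
  $v_2=0$. The case $i=2$ shows that $v_3$ is a multiple of $u_1$. The case
  $i=4$, which is present because $t\geq2$, shows that $v_3$ is zero or a
  multiple of $u_4$. So $v_3=0$, and the equations then force $v=0$.
\end{proof}

\begin{Thm}\label{thm:smaller}
  Let $t\geq2$, $m\geq t+1$ and $n\geq t+2$. Then:
  \begin{enumerate}
  \item $F$ has no multigraded DGA structure;
  \item if $k$ has characteristic zero or $m=t+1$, then $F$ has no graded DGA
    structure;
  \item if $t=2$ or $(m,n)=(t+1,t+2)$, then $F$ has no DGA structure at all.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Let $X'$ be the upper left $(t+1)\times(t+2)$ block of $X$, let $S'=k[X']$,
  and choose $f\in S'$ as in Lemma~\ref{lem:onto}. Setting the other variables
  equal to zero, we get a decomposition of complexes
  \[
    F\otimes_SS'=F'\oplus F'' ,
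  \]
  where $F'$ is spanned by the basis elements of degree zero in the rows and
  columns outside $X'$, and $F''$ by the others. Restricting to multidegrees
  supported on $X'$ is exact, so $F'$ is the minimal resolution of
  $S'/I_t(X')$.

  Suppose that $F$ is a DGA. Choose $e\in F_1$ of degree $t$, and of degree
  zero outside $X'$, with $de=f$. Multiplication by $e$ has components
  $\sigma\colon F'\to F'$, $\beta\colon F'\to F''$ and
  $\beta'\colon F''\to F'$. The first is a homotopy for $f$, and $e\star e=0$
  gives
  \begin{equation}\label{eq:blocks}
    \sigma^2=-\beta'\beta .
  \end{equation}
  Some homotopy for $f$ on $F$ preserves the degrees outside $X'$. Since all
  homotopies agree modulo $\mm$, the entries of $\beta$ and $\beta'$ lie in
  $\mm$.

  On $F'_6$ we have $\sigma d=f$, so the entries of
  $\sigma\colon F_5'\to F_6'$ do not all lie in $\mm^t$. By
  Lemma~\ref{lem:onto} and Nakayama's lemma, $\sigma\colon F_4'\to F_5'$ is
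  onto after localising at $\mm$. Hence the entries of $\sigma^2$ do not all
  lie in $\mm^t$. This contradicts \eqref{eq:blocks} if the product is
  multigraded, for then $\beta=0$; if $(m,n)=(t+1,t+2)$, for then $F''=0$; and
  if $t=2$. This proves (1) and (3).

  For (2), the maps in \eqref{eq:blocks} are homogeneous of degree $t$. Since
  $F'_5$ is generated in degree $2t+3$, Lemma~\ref{lem:onto} shows that
  $\sigma$ maps the generators of $F_4'$ of degree $t+3$ onto a generating set
  of $F'_5$. So $\sigma^2(y)\neq0$ for one such generator $y$. The element
  $\beta(y)$ has degree $2t+3$ and coefficients in $\mm$, so by (F3) it involves
  only generators of degree $t+4$. On these, $\beta'$ takes values of degree
  $2t+4$ in $\mm F_6'$, and $\mm F'_6$ is zero in that degree. Thus
  $\beta'\beta(y)=0$, again contradicting \eqref{eq:blocks}.
\end{proof}

We can now put the results together.

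\begin{Thm}\label{thm:classification}
  Let $1\leq t\leq m\leq n$, and let $k$ be any field. The minimal free
  resolution of $S/I_t$ has a multigraded DGA structure if and only if one of
  the following holds:
  \begin{enumerate}
  \item $t=1$;
  \item $m=n=t+1$;
  \item $t=m$, and either $n-m\leq2$ or $(n-m)!\neq0$ in $k$.
  \end{enumerate}
  In characteristic zero it has a graded DGA structure if and only if $t=1$,
  $t=m$, or $m=n=t+1$.
\end{Thm}

\begin{proof}
  In case (1) the resolution is a Koszul complex. Cases (2) and (3) follow from
  (F2), Lemma~\ref{lem:short} and Theorem~\ref{thm:existence}. If none of them
  holds, then Theorem~\ref{thm:two} applies when $t=m$, and
  Theorem~\ref{thm:smaller}(1) applies when $t<m$. The last statement follows
  in the same way from Theorem~\ref{thm:smaller}(2).
\end{proof}

We end with the smallest case in which the answer depends on the field.

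\begin{Ex}
  The maximal minors of a generic $2\times5$ matrix define the Segre variety
  $\mathbb{P}^1\times\mathbb{P}^4$, and the Betti numbers are $1,10,20,15,4$
  over every field. In any multigraded DGA structure, Lemma~\ref{lem:form},
  Lemma~\ref{lem:rigid} and equation~\eqref{eq:generators} force the products
  \begin{align*}
    e_{12}\star e_{13}={}&x_1e_{123}\,\eta-y_1e_{123}\,\xi,\\
    e_{12}\star e_{34}={}&
      \tfrac12(x_3e_{124}-x_4e_{123}-x_1e_{234}+x_2e_{134})\,\eta\\
      &-\tfrac12(y_3e_{124}-y_4e_{123}-y_1e_{234}+y_2e_{134})\,\xi .
  \end{align*}
  They also force the coefficient of $\eta^{(2)}$ in $e_{123}\eta\star e_{45}$
  to be
  \[
    \tfrac13(x_1e_{2345}-x_2e_{1345}+x_3e_{1245})
    +\tfrac23(x_4e_{1235}-x_5e_{1234}).
  \]
  So there is no such structure in characteristic $2$ or $3$. In every other
  characteristic Theorem~\ref{thm:existence} provides one.
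\end{Ex}

\end{document}
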